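\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{How resampling infected neighborhoods changes the extinction time of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the adaptive contact process of Fernley, M\"orters and Ortgiese, an SIS epidemic on a graph with $N$ vertices that reacts to the infection. Infected vertices recover at rate $1$ and transmit along each edge at rate $\lambda$. At rate $\kappa$, each vertex with an infected neighbor replaces its neighborhood by a random one of mean size $\beta$. The extinction time of this process was left open, with the suggestion that it might be polynomial in the supercritical phase. We show that for large $\lambda$ the answer changes at the mean degree $\beta_*\approx1.176$, the positive root of $\beta^2=2(1-e^{-\beta})$. Below $\beta_*$ the expected extinction time is $O(N)$, even when an epidemic occurs. Above $\beta_*$ an epidemic lasts for an exponentially long time. We also show that for $\beta>\beta_*$ the infection rate needed for exponential survival from full infection stays bounded as $\kappa\to\infty$, and that it is at most $(1+o(1))/\beta$ for large $\beta$. Hence exponential survival also occurs at parameters for which one infected vertex cannot start an epidemic. The process has no evident monotonicity, and our main tool is a pair of estimates for a single star that hold whatever happens outside it.
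\end{abstract}

\section{Introduction}

The contact process describes an infection that gives no immunity. Infected vertices of a graph recover at rate $1$ and infect each of their neighbors at rate $\lambda$. On a finite graph the infection eventually disappears, and the basic question is how long this takes. On a sparse Erd\H{o}s--R\'enyi graph with a giant component, the time is at most polynomial in the number of vertices for small $\lambda$ and exponential for large $\lambda$ \cite{BNNS}. In this paper we consider the \emph{adaptive contact process} of Fernley, M\"orters and Ortgiese \cite{FMO}, in which individuals who see the infection among their contacts abandon those contacts and choose new ones.

Because the graph responds to the infection, the usual duality and monotonicity are lost, and the law of the graph drifts away from the Erd\H{o}s--R\'enyi law. The analysis in \cite{FMO} therefore covers the initial phase of the spread, and gives conditions under which one infected vertex can or cannot infect a positive fraction of the population. A remark in that paper leaves the extinction time open. It suggests that, since edges near the infection are constantly being removed, this time might be polynomial in the supercritical phase.

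We show that for large $\lambda$ the suggestion is correct when the mean degree is below an explicit constant $\beta_*$, and false when it is above $\beta_*$. We also show that neither of the two properties ``an epidemic can start'' and ``an established infection lasts exponentially long'' implies the other. Our estimates for a single star are in the spirit of Chatterjee, Sivakoff and Wascher \cite{CSW}, who replaced monotonicity by estimates on small blocks that are uniform over the behavior of the rest of the system.

\subsection{Main results}

Fix $\lambda,\kappa,\beta>0$. The state at time $t$ is a pair $(G_t,\xi_t)$, where $G_t$ is a simple graph on $\{1,\dots,N\}$ and $\xi_t$ is the set of infected vertices. The other vertices are susceptible. Unless stated otherwise, $G_0$ is the Erd\H{o}s--R\'enyi graph $G(N,\beta/N)$. Call a vertex \emph{exposed} if it has an infected neighbor, whether or not it is infected itself. The transitions are as follows.
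\begin{enumerate}
\item Each infected vertex recovers at rate $1$.
\item Each susceptible vertex becomes infected at rate $\lambda$ times its number of infected neighbors.
\item Each exposed vertex $x$ \emph{updates} at rate $\kappa$. All edges at $x$ are deleted, and $x$ is joined to each other vertex independently with probability $\beta/N$.
\end{enumerate}
Define
\[
\tau=\inf\{t:\xi_t=\emptyset\},\qquad \sigma=\inf\{t:\text{no vertex is exposed at time }t\}.
\]
Clearly $\sigma\le\tau$, and after time $\sigma$ only recoveries take place. Let $I_t=\bigcup_{s\le t}\xi_s$ be the set of vertices infected by time $t\le\infty$. All limits are taken as $N\to\infty$ with the parameters fixed, and ``w.h.p.''\ means with probability tending to $1$.

Following \cite{FMO}, start from $\xi_0=\{1\}$ and call the parameters \emph{subcritical} if $\Prob(|I_\infty|>\epsilon N)\to0$ for all $\epsilon>0$. Call them \emph{supercritical} if $\liminf\Prob(|I_\infty|>\epsilon N)>0$ for some $\epsilon>0$. The main theorem of \cite{FMO} implies that the parameters are
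\begin{equation}\label{eq:FMO}
\text{subcritical if }(2\beta-1)\lambda<\kappa,\qquad\text{supercritical if }\lambda\beta>1+2\kappa+\lambda .
\end{equation}
We use \eqref{eq:FMO} only to interpret our results. For $j\ge0$ and a Poisson($\beta$) variable $D$, put
\[
h(j)=\frac j2+\frac j{j+1},\qquad m(\beta)=\E h(D)=\frac\beta2+1-\frac{1-e^{-\beta}}{\beta}.
\]
Since $h$ is strictly increasing, so is $m$. Let $\beta_*$ be the solution of $m(\beta)=1$, that is,
\[
\beta_*^2=2(1-e^{-\beta_*}),\qquad \beta_*\approx1.176 .
\]

\begin{theorem}\label{thm:short}
Let $\kappa>0$ and let $\xi_0$ be arbitrary.
\begin{enumerate}
\item[(a)] For every $\lambda>0$, we have $\E\tau=O(N)$ if $\beta<1$, and $\E\tau=O(N^2)$ if $\beta=1$.
\item[(b)] If $\beta<\beta_*$ and $\lambda\ge(1+\kappa)/(1-m(\beta))$, then for all large $N$,
\[
\E\tau\le\frac{3N}{\kappa(1-m(\beta))}+1+\log N .
\]
\end{enumerate}
\end{theorem}

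For $1<\beta<\beta_*$ and large $\lambda$, the process is therefore supercritical but short lived. On the static graph with the same $\beta$ and $\lambda$ the infection lasts exponentially long \cite{BNNS}, so an arbitrarily small update rate destroys the endemic phase. The next theorem shows that $\beta_*$ is sharp.

\begin{theorem}\label{thm:long}
Let $\beta>\beta_*$. There is $M=M(\beta)$ such that, whenever $\kappa>0$ and $\lambda\ge M(\kappa+1/\kappa)$, there is $c>0$ with the following property. For all large $N$, every initial graph, every initial infected set and every $t\ge0$,
\begin{equation}\label{eq:dich}
\Prob(t<\sigma\le e^{cN})\le e^{-ct}+e^{-cN}.
\end{equation}
When $G_0=G(N,\beta/N)$, we also have the following.
\begin{enumerate}
\item[(a)] If all vertices are initially infected, then $\tau>e^{cN}$ w.h.p.
\item[(b)] If $\xi_0=\{1\}$, then $\liminf\Prob(\tau>e^{cN})>0$, and for every $\epsilon>0$,
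\[
\Prob(|I_\infty|>\epsilon N,\ \tau\le e^{cN})\to0 .
\]
\end{enumerate}
\end{theorem}

In this regime the spread either stops within a bounded time or continues for an exponential time. By \eqref{eq:FMO}, a result like (b) requires $\lambda$ to grow at least linearly in $\kappa$. An established infection needs much less.

\begin{theorem}\label{thm:fast}
Let $\beta>\beta_*$ and $\epsilon>0$, and let all vertices be initially infected. There is $M=M(\beta,\epsilon)$ such that, whenever $\lambda\ge M$ and $\kappa\ge M$, there is $c>0$ for which w.h.p.\ $|\xi_t|\ge(1-\epsilon)N$ for all $t\le e^{cN}$.
\end{theorem}

If $\kappa>(2\beta-1)M$, then by \eqref{eq:FMO} the range $\lambda\ge M$ contains the \emph{entire} supercritical phase, as well as an interval of subcritical values. Finally, we consider large mean degrees.

\begin{theorem}\label{thm:large}
Let $b>1$, $\kappa_0>0$ and $0<\epsilon<1-1/b$, and let all vertices be initially infected. There is $\beta_0=\beta_0(b,\kappa_0,\epsilon)$ such that, whenever $\beta\ge\beta_0$, $\kappa\ge\kappa_0$ and $\lambda\beta\ge b$, there is $c>0$ for which w.h.p.\ $|\xi_t|\ge(1-1/b-\epsilon)N$ for all $t\le e^{cN}$.
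\end{theorem}

For large $\beta$ the threshold of the static graph is asymptotic to $1/\beta$ \cite{NNS}. Theorem~\ref{thm:large} says that, to leading order, no amount of updating raises the threshold for an established infection above this value. With $b=3/2$, it covers the entire supercritical phase for all $\kappa\ge3$ and all large $\beta$.

\subsection{Graphical construction}

We build the process from the following independent families.
\begin{enumerate}
\item Each vertex has a rate $1$ Poisson process of \emph{recovery marks}. An infected vertex recovers at its next mark.
\item Each ordered pair $(x,y)$ has a rate $\lambda$ Poisson process of \emph{arrows}. An arrow infects $y$ if $x$ is infected and $xy$ is an edge at that time.
\item Each vertex $x$ has a rate $\kappa$ Poisson process of \emph{rings}. Each ring carries a random set, which contains each $y\ne x$ independently with probability $\beta/N$. If $x$ is exposed, the ring is \emph{effective} and this set becomes the neighborhood of $x$. Otherwise the ring is \emph{idle} and nothing happens.
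\end{enumerate}
This construction is not monotone. An extra infected vertex can make a ring effective, and so delete an edge that would have carried the infection. Two simple facts remain true: an infected vertex stays infected until its own next recovery mark, and an edge stays present at least until the next ring at one of its endpoints.

We will enlarge the state by various labels that do not affect $(G_t,\xi_t)$. The enlarged process is always a finite Markov chain, and we write $\cL$ for its generator. Unspecified choices are made by a fixed deterministic rule.

\subsection{Background and related results}

On static random graphs, extinction times are well understood; see \cite{BNNS,NNS} and the references there. Jacob and M\"orters \cite{JM} introduced a version of the present dynamics in which vertices update regardless of the infection. The graph is then stationary, and the process remains monotone and self-dual.

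Networks that respond to an SIS infection have mostly been studied by moment closure and simulation, beginning with Gross, D'Lima and Blasius \cite{GDB}; see also \cite{ZR}. In those models single edges are rewired, and the approximations predict that the thresholds for invasion and persistence differ. Rigorous results on rewiring are available for SI and SIR epidemics \cite{BB,DY}, where each vertex is infected at most once. For recurring infections, \cite{CSW} and the later papers \cite{CSW2,HW} treat models in which edges or vertices of a fixed graph are temporarily switched off.

The closest earlier work is \cite{FMO}. It approximates the early phase by a process on an evolving forest, in which each update is regarded as the birth of a new tree. We also regard updates as births, but we work on the finite graph at all times. We know of no earlier result on the extinction time of this model.

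As in \cite{CSW}, we bound the progress of the infection in a small block uniformly over everything outside the block. That paper also analyzes a star by separating two phases of its center. Our blocks are the stars created by updates, and our two phases are ``exposed'' and ``not exposed''. The function $h$ comes from the random ordering argument for the Caro--Wei bound on independent sets \cite{AS}. The exponential supermartingales and the edge counts in Section~\ref{sec:large} are standard.

Some cases remain open. We do not treat $\beta=\beta_*$, nor $1<\beta<\beta_*$ with $\lambda$ below the bound in Theorem~\ref{thm:short}(b). We also do not claim that the order $N$ in Theorem~\ref{thm:short} is optimal. The next four sections prove the four theorems in order.

\section{Upper bound for $\tau$ when $\beta<\beta_*$}\label{sec:short}

Let $X$ denote the number of exposed vertices. Both parts of Theorem~\ref{thm:short} come from the following observation.

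\begin{lemma}\label{lem:time}
If $F\ge0$ is a function of the enlarged state and $\cL F\le-\rho X$ for some $\rho>0$, then $\E\tau\le\rho^{-1}\E F_0+1+\log N$.
\end{lemma}

\begin{proof}
Dynkin's formula gives $\rho\,\E\int_0^\infty X_t\,dt\le\E F_0$. Since $X_t\ge1$ for $t<\sigma$, it follows that $\E\sigma\le\rho^{-1}\E F_0$. Given the state at time $\sigma$, the remaining time $\tau-\sigma$ is the maximum of at most $N$ independent Exp($1$) variables, and has mean at most $1+\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(a)]
Let $F$ be the number of edges. An update deletes at least one edge and creates $\beta(N-1)/N$ edges on average. Hence $\cL F\le-\kappa(1-\beta+\beta/N)X$. Since $\E F_0\le\beta N/2$, Lemma~\ref{lem:time} gives both bounds.
\end{proof}

To go beyond $\beta=1$ we use the fact that an update often deletes several edges at once. Consider a star with $j$ leaves whose vertices all stay infected, and to which no edges are added. Its vertices ring in uniformly random order. A vertex still has an edge at its first ring unless all its neighbors have rung earlier. So a leaf updates with probability $1/2$ and the center with probability $j/(j+1)$, and the star produces $h(j)$ updates on average. Each of these creates a new star with about Poisson($\beta$) leaves. This suggests that $m(\beta)$ is a reproduction number.

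For $j\ge1$ let
\[
\Delta(j)=h(j)-h(j-1)=\frac12+\frac1{j(j+1)}.
\]
A direct computation gives $1\le h(j)\le j$ and
\begin{equation}\label{eq:id}
h(j)+j\Delta(j)=j+1,\qquad j\ge1.
\end{equation}

The heuristic can fail when the center is not exposed, because the leaves may then update one at a time. We compensate by giving a star extra weight during that phase.

Give each edge an \emph{owner}. An initial edge is owned by its smaller endpoint, and an edge created in an update of $x$ is owned by $x$. Let $j_x$ be the number of edges owned by $x$. These edges form the \emph{star of $x$}, and their other endpoints are the \emph{leaves of $x$}. Different stars may share vertices. Assume $\beta<\beta_*$, and put
\[
\eta=\frac{1-m(\beta)}4,\qquad a=\frac{\eta\kappa}{1+\kappa},\qquad
F=\sum_x\Big(h(j_x)+a\,j_x\one\{x\text{ is not exposed}\}\Big).
\]

\begin{lemma}\label{lem:F}
If $\lambda\ge(1+\kappa)/(4\eta)$ and $N$ is large, then $\cL F\le-\eta\kappa X$ in every state.
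\end{lemma}

\begin{proof}
Let $e_x$ be the number of exposed leaves of $x$. There are three contributions to $\cL F$.

First, suppose that an exposed vertex $z$ updates and receives $D$ new edges. Its own term changes from $h(j_z)$ to at most $h(D)+aD$. Here $D\sim\mathrm{Bin}(N-1,\beta/N)$, $a\le\eta$ and $\beta<1.2$, so for large $N$,
\[
\E[h(D)+aD]\le m(\beta)+2\eta=1-2\eta .
\]
In addition, $h(j_x)$ decreases by $\Delta(j_x)$ for each $x$ that has $z$ as a leaf.

Second, apart from its own updates, the term $aj_x\one\{x\text{ is not exposed}\}$ of a vertex $x$ can increase only if $x$ has exactly one infected neighbor and this neighbor recovers or updates. This happens at rate at most $1+\kappa$, and the increase is at most $aj_x$.

Third, infections never increase any term of $F$. If $x$ is not exposed, then all its leaves are susceptible. Each exposed leaf becomes infected at rate at least $\lambda$, which exposes $x$ and lowers its term by $aj_x$.

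Adding these contributions, we obtain
\[
\cL F+\eta\kappa X\le\kappa(1-\eta)X-\kappa\sum_{x:\,j_x\ge1}e_x\Delta(j_x)
+\sum_{x\text{ exposed}}\big(a(1+\kappa)j_x-\kappa h(j_x)\big)-\lambda a\sum_{x\text{ not exposed}}j_xe_x .
\]
Every exposed vertex has an edge, so it is the center or a leaf of some nonempty star. Thus
\[
X\le\sum_{x:\,j_x\ge1}\big(\one\{x\text{ is exposed}\}+e_x\big).
\]
It remains to show that the total contribution of each $x$ with $j_x\ge1$ is at most $0$. Write $j=j_x$ and $e=e_x$, and treat the two phases of the center in turn.

\emph{The center is exposed.} Since $a(1+\kappa)=\eta\kappa$, the contribution is $\kappa$ times
\[
(1-\eta)(1+e)-h(j)-e\Delta(j)+\eta j=-\eta(1+e)-(j-e)(1-\Delta(j))+\eta j ,
\]
where we used \eqref{eq:id}. If $j=1$, then $\Delta(j)=1$ and this equals $-\eta e$. If $j\ge2$, then $1-\Delta(j)\ge1/3\ge\eta$, so it is at most $-\eta$.

\emph{The center is not exposed.} The contribution is
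\[
e\big(\kappa(1-\eta-\Delta(j))-\lambda aj\big).
\]
This is at most $0$ when $j=1$. When $j\ge2$, we have $1-\eta-\Delta(j)<1/2$, while $\lambda aj\ge2\lambda\eta\kappa/(1+\kappa)\ge\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}(b)]
Since $h(j)\le j$ and $a\le1/4$, we have $\E F_0\le\frac54\cdot\frac{\beta N}2\le\frac34N$. Apply Lemmas~\ref{lem:time} and~\ref{lem:F} with $\rho=\eta\kappa$.
\end{proof}

\section{Lower bound for $\tau$ when $\beta>\beta_*$}\label{sec:long}

For the lower bound we follow a family of disjoint stars. Inside each star we record only those infections that are forced by the marks of that star, and we abandon the star whenever outside influence could matter. The family then grows like a supercritical branching process until it occupies a small fixed fraction of the vertices. Throughout this section and the next, $\beta>\beta_*$.

\begin{lemma}\label{lem:const}
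There are an integer $J\ge1$ and $\eta\in(0,1/4)$, $\delta_0\in(0,1/10)$, depending only on $\beta$, such that for large $N$,
\[
\E\,h(\min(D,J))\ge1+4\eta\quad\text{whenever }D\sim\mathrm{Bin}(n,\beta/N)\text{ with }n\ge(1-\delta_0)N .
\]
\end{lemma}

\begin{proof}
Choose $\delta_0$ with $(1-\delta_0)\beta>\beta_*$, and let $D'$ be Poisson with mean $(1-\delta_0)\beta$. By monotone convergence, $\E h(\min(D',J))>1$ for some $J$. The function $h(\min(\cdot,J))$ is bounded and nondecreasing, so the Poisson approximation gives the claim.
\end{proof}

We will turn bounds on drifts into exponential estimates with the next lemma. An \emph{event} is a recovery mark, an arrow, or a ring together with its random set.

\begin{lemma}\label{lem:exp}
Let $Y$ be a function of the enlarged state, and fix a state. Suppose that some events are declared \emph{counted}, that they have total rate at most $R$, and that each changes $Y$ by at most $B$ in absolute value. Suppose that no other event decreases $Y$. Let $\cL^cY$ be the contribution of the counted events to $\cL Y$. Then for $0<\theta\le1/B$,
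\[
\cL e^{-\theta Y}\le e^{-\theta Y}\min\{2R,\ -\theta\cL^cY+\theta^2B^2R\}.
\]
\end{lemma}

\begin{proof}
The uncounted events contribute at most $0$. For the others, use $e^x-1\le x+x^2\le2$ for $|x|\le1$.
\end{proof}

We now define the family of \emph{tracked stars}. These are vertex-disjoint stars in the current graph, not necessarily induced, each with between $1$ and $J$ leaves. At least one vertex of each tracked star is labeled \emph{confirmed}, and the star is \emph{full} if all its vertices are confirmed. Put
\[
a=\frac{\eta\min(1,\kappa)}J,\qquad L=\frac{\delta_0N}{2(J+1)}.
\]
A tracked star with $j$ leaves and $u$ unconfirmed vertices has \emph{weight} $h(j)-au$. Since $u\le J$, the weight lies in $[3/4,J]$. Let $K$ be the number of tracked stars and $V$ their total weight. The family evolves as follows.
\begin{enumerate}
\item An arrow from a confirmed vertex along an edge of its star confirms the other endpoint.
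\item A recovery mark at a confirmed vertex makes it unconfirmed. A star with no confirmed vertex is discarded.
\item A ring at any vertex of a star that is not full discards the star.
\item A ring at a vertex $z$ of a full star removes $z$ from the star. The star is discarded if $z$ was its center or its only leaf. Let $D$ be the number of vertices in the random set of this ring that were in no tracked star. If $D\ge1$ and $V<L$ just before the ring, we track a new star with center $z$ and $\min(D,J)$ of these vertices as leaves. Only $z$ is confirmed in it.
\item If no star is tracked and some vertex is exposed, we immediately track one edge with an infected endpoint. That endpoint is the center and is confirmed.
\end{enumerate}
We start with the empty family and apply rule 5 at time $0$.

By induction over the events, confirmed vertices are infected and the edges of tracked stars are present. In particular, every vertex of a full star is exposed, so the ring in rule 4 is effective. Any tracked star contains an exposed vertex, so by rule 5,
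\begin{equation}\label{eq:Vsigma}
V_t=0\quad\text{if and only if}\quad\sigma\le t .
\end{equation}

\begin{lemma}\label{lem:V}
Let $M=2J(J+1)^2/\eta$ and $\lambda\ge M(\kappa+1/\kappa)$, and let $N$ be large. If rule 5 is ignored, then $\cL V\ge\eta\kappa K$ in every state with $V<L$.
\end{lemma}

\begin{proof}
We show that each tracked star contributes at least $\eta\kappa$. Since $K\le2V<2L$, fewer than $\delta_0N$ vertices are in tracked stars. By Lemma~\ref{lem:const}, the star created in rule 4 has expected weight at least $1+4\eta-aJ\ge1+3\eta$, where we count weight $0$ if $D=0$.

Consider a full star with $j$ leaves. A ring at its center removes weight $h(j)$, and a ring at a leaf removes weight $\Delta(j)$. By \eqref{eq:id}, rings remove weight at rate $\kappa(j+1)$. They add weight at rate at least $\kappa(j+1)(1+3\eta)$. Each recovery mark removes weight $a\le\eta\kappa$. So the contribution is at least $2\eta\kappa(j+1)$.

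Now consider a star that is not full. One of its edges joins a confirmed vertex to an unconfirmed one, so it gains weight $a$ at rate at least $\lambda$. Recovery marks and rings hit it at total rate at most $(J+1)(1+\kappa)$, and each removes weight at most $J$. Since $(1+\kappa)/\min(1,\kappa)\le2(\kappa+1/\kappa)$, we have $\lambda a\ge(J+1)^2(1+\kappa)$. So the contribution is at least $(J+1)(1+\kappa)\ge\eta\kappa$.
\end{proof}

For part (b) of the theorem we need to know that an epidemic cannot happen in bounded time.

\begin{lemma}\label{lem:tight}
If $G_0=G(N,\beta/N)$ and $\xi_0=\{1\}$, then $\sup_N\E|I_t|<\infty$ for each $t$.
\end{lemma}

\begin{proof}
Let $R_x$ be the number of rings at $x$ in $[0,t]$. Let $H$ be the union of $G_0$ and the edges proposed by all rings in $[0,t]$, effective or not. Given the $R_x$, the edges of $H$ are independent, and $xy$ is present with probability at most $(1+R_x)(1+R_y)\beta/N$. Hence a given self-avoiding path with $k$ edges lies in $H$ with probability at most $C^{k+1}(\beta/N)^k$, where $C=\E(1+R_1)^2$.

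Each vertex of $I_t$ is reached from vertex $1$ by a self-avoiding path in $H$ that carries arrows at increasing times in $[0,t]$. The arrows are independent of $H$, and they occur along a given path with probability at most $(\lambda t)^k/k!$. Summing over paths gives $\E|I_t|\le Ce^{C\beta\lambda t}$.
\end{proof}

We will also use the following standard fact. By the second moment method, $G(N,1/N)$ has $(e^{-2}/2+o(1))N$ isolated edges w.h.p. Since $\beta>1$, it follows that
\begin{equation}\label{eq:match}
\text{w.h.p.\ }G(N,\beta/N)\text{ contains }\lceil N/20\rceil\text{ vertex-disjoint edges.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Take $M$ from Lemma~\ref{lem:V}. The events that change $V$ have total rate at most $C_1K$, where $C_1=(J+1)(1+\kappa)+J\lambda$. Ignoring rule 5, each changes $V$ by at most $J$. Put
\[
\theta=\min\Big\{\frac1J,\frac{\eta\kappa}{2C_1J^2}\Big\},\qquad c_1=\frac{\theta\eta\kappa}2,\qquad r_N=(2C_1N+c_1)e^{-\theta L}.
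\]
Rule 5 can only decrease $e^{-\theta V}$. So Lemmas~\ref{lem:exp} and~\ref{lem:V} give $\cL e^{-\theta V}\le-c_1e^{-\theta V}$ when $0<V<L$, and Lemma~\ref{lem:exp} gives $\cL e^{-\theta V}\le2C_1Ne^{-\theta L}$ when $V\ge L$. By \eqref{eq:Vsigma}, $V$ never leaves $0$. Therefore, in all states,
\[
\cL e^{-\theta V}\le-c_1e^{-\theta V}\one\{V>0\}+r_N .
\]
Let $f(t)=\E[e^{-\theta V_t};\sigma>t]$ and $g(t)=\Prob(\sigma\le t)$. Then $f+g=\E e^{-\theta V_t}$, so
\[
f'+g'\le-c_1f+r_N .
\]
Since $g'\ge0$, this gives $f(t)\le e^{-c_1t}+r_N/c_1$. Integrating the same inequality over $[t,T]$ gives
\begin{equation}\label{eq:window}
\Prob(t<\sigma\le T)\le f(t)+r_NT .
\end{equation}
Now take $c=\min\{c_1,\theta L/(3N)\}$, which does not depend on $N$, and $T=e^{cN}$. For large $N$ we have $r_N(T+1/c_1)\le e^{-cN}$, and \eqref{eq:dich} follows.

For (a), fix $t$. Each edge in \eqref{eq:match} has, independently, probability $e^{-2(1+\kappa)t}$ of seeing no recovery mark and no ring at its endpoints up to time $t$. So $\sigma>t$ w.h.p. By \eqref{eq:dich}, $\limsup\Prob(\tau\le e^{cN})\le e^{-ct}$, and $t$ is arbitrary.

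For (b), note that $f(0)\le e^{-3\theta/4}\,\Prob(\sigma>0)$ and that $\Prob(\sigma>0)\to1-e^{-\beta}$. By \eqref{eq:window} with $t=0$,
\[
\liminf\Prob(\tau>e^{cN})\ge(1-e^{-3\theta/4})(1-e^{-\beta})>0 .
\]
Finally, $I_\infty=I_t$ on the event $\{\sigma\le t\}$. Hence
\[
\Prob(|I_\infty|>\epsilon N,\ \tau\le e^{cN})\le\Prob(|I_t|>\epsilon N)+\Prob(t<\sigma\le e^{cN}).
\]
Let $N\to\infty$ using Lemma~\ref{lem:tight} and \eqref{eq:dich}, and then let $t\to\infty$.
\end{proof}

\section{Extension to fast updating}\label{sec:fast}

When $\kappa$ is much larger than $\lambda$, a susceptible leaf usually leaves before it is infected, and the argument above fails. However, if almost all vertices are infected, then new stars are almost always fully infected from birth, and the updates sustain themselves. These updates keep attaching infected vertices to the susceptible ones. Each such edge is short lived, but a susceptible vertex is exposed for a fraction of the time that does not vanish as $\kappa\to\infty$. This keeps the number of susceptible vertices small. We prove the two statements together.

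\subsection{Two lemmas}

\begin{lemma}\label{lem:barrier}
Let $\cG$ be a set of enlarged states, let $\zeta$ be the exit time from $\cG$, and let $Y$ be a function of the state. Let $u<v$ and $B,C,c_0>0$ be constants not depending on $N$. Suppose that, in every state of $\cG$, the hypotheses of Lemma~\ref{lem:exp} hold with $R=CN$, and that $\cL^cY\ge c_0N$ whenever $Y<vN$. If $Y_0\ge vN$, then for some $c>0$ and all large $N$,
\[
\Prob(\zeta\le e^{cN},\ Y_\zeta\le uN)\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
Take $\theta=\min\{1/B,\,c_0/(B^2C)\}$. On $\cG$, Lemma~\ref{lem:exp} gives $\cL e^{-\theta Y}\le0$ if $Y<vN$, and $\cL e^{-\theta Y}\le2CNe^{-\theta vN}$ otherwise. Hence $\E e^{-\theta Y_{\zeta\wedge T}}\le(1+2CNT)e^{-\theta vN}$. By Markov's inequality,
\[
\Prob(\zeta\le T,\ Y_\zeta\le uN)\le(1+2CNT)e^{-\theta(v-u)N}.
\]
Take $c=\theta(v-u)/3$ and $T=e^{cN}$.
\end{proof}

The lemma needs bounded jumps, whereas one recovery can change the exposure of many vertices. We therefore give each vertex $y$ at most one designated infected neighbor, called its \emph{contact}, by the following rules.
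\begin{enumerate}
\item If $z$ is the contact of $y$, it stops being so at the next recovery mark at $z$, or at the next ring at $y$ or $z$.
\item If an infected vertex $z$ updates and receives at most $4\beta$ new neighbors, then, after rule 1 is applied, it becomes the contact of each new neighbor that has none.
\end{enumerate}
We require that initially each contact is an infected neighbor, and that each vertex is the contact of at most $4\beta$ vertices. The rules preserve both properties. In particular a vertex with a contact is exposed, and one event affects the contacts of boundedly many vertices.

\begin{lemma}\label{lem:contact}
Let $\beta\ge1$ and $\gamma>0$, and let $N$ be large. A vertex with a contact loses it at rate at most $2\kappa+1$. If at least $\gamma N$ vertices are both infected and exposed, then a vertex without a contact gains one at rate at least $\kappa\beta\gamma/2$.
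\end{lemma}

\begin{proof}
The first claim follows from rule 1. For the second, fix $y$. Each infected and exposed $z\ne y$ updates at rate $\kappa$ and chooses $y$ with probability $\beta/N$. Given this, Markov's inequality shows that $z$ receives more than $4\beta$ neighbors with probability at most $\beta/(4\beta-1)\le1/3$. So the rate is at least $\frac23\kappa(\gamma N-1)\beta/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fast}}

Take $J,\eta,\delta_0$ from Lemma~\ref{lem:const}, and put
\[
\delta=\min(\delta_0,\epsilon),\qquad L=\frac{\delta N}{2(J+1)},\qquad\gamma=\frac{\delta}{2J(J+1)},\qquad M=\max\Big\{\frac J\eta,\frac{384}{\gamma\delta}\Big\}.
\]
Let $\lambda,\kappa\ge M$. We now track only stars all of whose vertices are infected, and we give a star with $j$ leaves weight $h(j)$. A recovery mark at any vertex of a tracked star discards the star. A ring is handled as in rule 4 of Section~\ref{sec:long}, except that the $D$ candidate leaves must be infected as well as untracked. There are no other rules. As before, $K$ is the number of tracked stars and $V$ is their total weight, so $K\le V\le JK$. By \eqref{eq:match}, w.h.p.\ we can begin with $\lceil L\rceil$ tracked stars that have one leaf each. Then $V_0\ge L$. We begin with no contacts.

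Let $S$ be the set of susceptible vertices, and define
\[
a=\min\Big\{\frac12,\frac\lambda{12\kappa}\Big\},\qquad Y=\sum_{y\in S}\big(1-a\one\{y\text{ has a contact}\}\big).
\]
Then $|S|/2\le Y\le|S|$ and $Y_0=0$. Let
\[
\cG=\{V>L/2,\ Y<\delta N/4\}.
\]
In $\cG$ we have $|S|<\delta N/2\le\epsilon N$. So it suffices to show that w.h.p.\ the process stays in $\cG$ for an exponential time. We apply Lemma~\ref{lem:barrier} to each of the two inequalities.

\emph{The weight $V$.} Count all recovery marks and rings. Each changes $V$ by at most $J$. In a state of $\cG$ with $V<L$, fewer than $\delta N/2$ vertices are tracked, so at least $(1-\delta)N$ vertices are infected and untracked. By Lemma~\ref{lem:const} and \eqref{eq:id}, a star with $j$ leaves contributes at least
\[
\kappa(j+1)(1+4\eta)-\kappa(j+1)-(j+1)J\ge\eta\kappa
\]
to $\cL V$. Hence $\cL V\ge\eta\kappa K\ge\eta\kappa L/(2J)$. So Lemma~\ref{lem:barrier} applies to $V$, with $uN=L/2$ and $vN=L$.

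\emph{The function $Y$.} Count all recovery marks and rings, and the arrows to susceptible vertices from their contacts. These events have total rate at most $(1+\kappa+\lambda)N$, and each changes $Y$ by at most $4\beta+1$. Other arrows can only decrease $Y$.

In $\cG$, the tracked stars contain at least $2K\ge L/J=\gamma N$ vertices, all infected and exposed. So Lemma~\ref{lem:contact} applies. A susceptible vertex with a contact contributes at most
\[
-\frac\lambda2+(2\kappa+1)a\le-\frac\lambda4
\]
to $\cL^cY$. A susceptible vertex without a contact contributes at most
\[
-\frac{a\kappa\beta\gamma}2\le-\frac{\gamma\min(\lambda,\kappa)}{24}.
\]
Each infected vertex contributes at most $1$, through its own recovery. Therefore
\[
\cL^cY\le N-\frac{\gamma M}{24}|S| ,
\]
which is at most $-N$ when $Y>\delta N/8$. So Lemma~\ref{lem:barrier} applies to $-Y$, with $u=-\delta/4$ and $v=-\delta/8$.

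At the exit time from $\cG$, either $V\le L/2$ or $Y\ge\delta N/4$. For small enough $c>0$, the probability that either occurs by time $e^{cN}$ tends to $0$. \qed

\section{Results for large mean degree}\label{sec:large}

When $\beta$ is large and a positive fraction of the vertices is infected, almost every vertex is exposed and almost every ring is effective. The graph is then close to the non-adaptive graph, which has many edges between any two large sets. We make this comparison precise.

Fix $b,\kappa_0,\epsilon$ as in Theorem~\ref{thm:large}, and put
\[
i_0=1-\frac1b-\epsilon,\qquad\gamma=\frac{i_0}2,\qquad\delta=\frac{i_0\epsilon}{20},\qquad
\beta_0=\max\Big\{\frac2{\delta^4},\ \frac{2(3+1/\kappa_0)}{\gamma\delta}\Big\}.
\]
Assume that $\beta\ge\beta_0$, $\kappa\ge\kappa_0$ and $\lambda\beta\ge b$. Let $G'_t$ be the graph obtained from $G_0$ by treating every ring as effective. Let $U_t$ be the set of vertices whose most recent ring was idle; a vertex that has not yet rung is not in $U_t$. We include $G'$ and $U$ in the state. Call a graph \emph{well connected} if any two disjoint vertex sets $A,A'$ are joined by at least
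\[
\beta|A||A'|/N-\delta^2\beta N
\]
edges.

\begin{lemma}\label{lem:couple}
\begin{enumerate}
\item[(a)] The graphs $G_t$ and $G'_t$ agree on all pairs of vertices outside $U_t$.
\item[(b)] W.h.p.\ $G'_t$ is well connected for all $t\le e^N$.
\item[(c)] W.h.p.\ all but at most $\delta N$ vertices of $G_0$ have a neighbor of degree at most $4\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x,y\notin U_t$. If neither has rung, then both graphs agree with $G_0$ on $xy$. Otherwise the latest ring at $x$ or $y$ was effective, and it determined the pair $xy$ in both graphs.

(b) In $G(N,\beta/N)$, the number of edges between $A$ and $A'$ is binomial with mean at most $\beta N/4$. By Chernoff's bound, it falls more than $\delta^2\beta N$ below its mean with probability at most $e^{-2\delta^4\beta N}\le e^{-4N}$. There are at most $3^N$ pairs $(A,A')$, so $G(N,\beta/N)$ fails to be well connected with probability at most $e^{-2N}$. Given the times and locations of all rings, $G'$ has the law of $G(N,\beta/N)$ initially and after each ring. So the probability of a failure by time $e^N$ is at most $(1+\kappa Ne^N)e^{-2N}$.

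(c) W.h.p.\ $G_0$ is well connected and has at most $2\beta N/3$ edges. Then the set $A$ of vertices of degree at most $4\beta$ has size at least $2N/3$. Suppose that a set $A'$ of $\lceil\delta N\rceil$ vertices had no neighbor in $A$. Since $|A\setminus A'|\ge N/2$, the sets $A\setminus A'$ and $A'$ would be joined by at least $(\delta/2-\delta^2)\beta N>0$ edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
At time $0$, every vertex that has a neighbor of degree at most $4\beta$ takes one such neighbor as its contact. Let $W$ be the number of vertices without a contact. By Lemma~\ref{lem:couple}(c), w.h.p.\ $W_0\le\delta N$. Also $U_0=\emptyset$ and $|\xi_0|=N$. Let
\[
\cG=\{W<2\delta N,\ |U|<4\delta N,\ |\xi|>i_0N,\ G'\text{ is well connected}\}.
\]
We apply Lemma~\ref{lem:barrier} to each of the three inequalities.

\emph{Vertices without a contact.} Only recovery marks and rings change $W$, each by at most $4\beta+1$. In $\cG$, at least $(i_0-2\delta)N\ge\gamma N$ vertices are infected and exposed. If $W>\delta N$, then Lemma~\ref{lem:contact} and the choice of $\beta_0$ give
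\[
\cL W\le(2\kappa+1)N-\frac{\kappa\beta\gamma}2\,\delta N\le-\kappa N .
\]
So Lemma~\ref{lem:barrier} applies to $-W$, with $u=-2\delta$ and $v=-\delta$.

\emph{Vertices whose last ring was idle.} After a ring at $x$, we have $x\in U$ exactly when $x$ was not exposed. At most $W$ vertices are not exposed, so $\cL|U|\le\kappa(W-|U|)$. In $\cG$, this is at most $-\kappa\delta N$ when $|U|>3\delta N$. So Lemma~\ref{lem:barrier} applies to $-|U|$, with $u=-4\delta$ and $v=-3\delta$.

\emph{Infected vertices.} Count all recovery marks, and the arrows from infected to susceptible vertices along as many edges as possible, up to $\lfloor\beta N\rfloor$ edges. Other events do not decrease $|\xi|$. Consider a state of $\cG$ in which $i=|\xi|/N$ is less than $i_0+\epsilon/2$. Then $4\delta<\min(i,1-i)$. Apply well-connectedness to the sets of infected and of susceptible vertices outside $U$. By Lemma~\ref{lem:couple}(a), the number of edges of $G$ between these two sets is at least
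\[
\beta N\big((i-4\delta)(1-i-4\delta)-\delta^2\big)\ge\beta N\big(i(1-i)-5\delta\big).
\]
The right side is positive and at most $\beta N/4$. Since $b(1-i)\ge1+b\epsilon/2$, we obtain
\[
\cL^c|\xi|\ge bN\big(i(1-i)-5\delta\big)-iN\ge bN\Big(\frac{i_0\epsilon}2-5\delta\Big)=\frac{b\,i_0\epsilon}4N .
\]
So Lemma~\ref{lem:barrier} applies to $|\xi|$, with $u=i_0$ and $v=i_0+\epsilon/2$.

Together with Lemma~\ref{lem:couple}(b), these three estimates show that for some $c>0$ the process w.h.p.\ remains in $\cG$ up to time $e^{cN}$. During that time $|\xi_t|>(1-1/b-\epsilon)N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. 4th edition, Wiley, 2016.

\bibitem{BB} F.~Ball and T.~Britton. Epidemics on networks with preventive rewiring. \emph{Random Structures Algorithms} 61 (2022). arXiv:2008.06375.

\bibitem{BNNS} S.~Bhamidi, D.~Nam, O.~Nguyen and A.~Sly. Survival and extinction of epidemics on random graphs with general degree. \emph{Ann. Probab.} 49 (2021).

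\bibitem{CSW} S.~Chatterjee, D.~Sivakoff and M.~Wascher. The effect of avoiding known infected neighbors on the persistence of a recurring infection process. arXiv:1811.00627.

\bibitem{CSW2} S.~Chatterjee, D.~Sivakoff and M.~Wascher. The effects of individual versus community-influenced isolation on SIS epidemic persistence on finite random graphs. arXiv:2512.06175.

\bibitem{DY} R.~Durrett and D.~Yao. Susceptible--infected epidemics on evolving graphs. \emph{Electron. J. Probab.} 27 (2022). arXiv:2003.08534.

\bibitem{FMO} J.~Fernley, P.~M\"orters and M.~Ortgiese. The contact process on a graph adapting to the infection. arXiv:2312.06251.

\bibitem{GDB} T.~Gross, C.~J.~D.~D'Lima and B.~Blasius. Epidemic dynamics on an adaptive network. \emph{Phys. Rev. Lett.} 96 (2006), 208701.

\bibitem{HW} A.~Heeszel and M.~Wascher. Epidemics with avoidance and isolation on $\mathbb{Z}^d$. arXiv:2609.03359.

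\bibitem{JM} E.~Jacob and P.~M\"orters. The contact process on scale-free networks evolving by vertex updating. \emph{R. Soc. Open Sci.} 4 (2017).

\bibitem{NNS} D.~Nam, O.~Nguyen and A.~Sly. Critical value asymptotics for the contact process on random graphs. arXiv:1910.13958.

\bibitem{ZR} D.~H.~Zanette and S.~Risau Gusm\'an. Infection spreading in a population with evolving contacts. arXiv:0711.0874.

\end{thebibliography}

\end{document}
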